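\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\mm{{\mathfrak m}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\res{\operatornamewithlimits{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[Equal values and power values of restricted partition functions]{On the equal values and power values of restricted partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a problem of Tengely and Ulas by showing that, for $3\lqs M<N$, the restricted partition functions $p_M$ and $p_N$ have only finitely many values in common unless $(M,N)=(3,4)$. We also prove that for $N\gqs 5$ only finitely many values of $p_N$ lie within a given distance of a perfect power, which supplies the cases left open in a theorem of Ono. The proofs rest on a congruence for Sylvester's denumerant and extend to a wide class of sets of parts.
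\end{abstract}

\maketitle

\section{Introduction}
Write $p_N(n)$ for the number of partitions of $n$ with no part larger than $N$, so that
\begin{equation*}
\sum_{n=0}^\infty p_N(n)q^n=\frac{1}{(1-q)(1-q^2)\cdots(1-q^N)}.
\end{equation*}
On each residue class modulo $\operatorname{lcm}(1,2,\dots,N)$, the function $p_N$ agrees with a polynomial of degree $N-1$. These polynomials are its {\em constituents}. For a fixed integer $d$ we are interested in the Diophantine equations
\begin{align}
p_N(n)&=p_M(m)+d \qquad (3\lqs M<N), \label{eq1}\\
p_N(n)&=y^k+d \qquad\qquad (y,k\gqs 2). \label{eq2}
\end{align}
The case $M=2$ is left out of \eqref{eq1} because $p_2$ takes every positive integer value.

For example, two constituents are given by $p_3(6u-3)=3u^2$ and $p_4(6u-1)=3u(u+1)^2/2$. Their double zeros lead to the infinite families
\begin{equation}\label{fam}
p_4(12t^2-1)=p_3(12t^3+6t-3), \qquad p_4(36t^2-1)=(18t^3+3t)^2 \qquad (t\gqs 1),
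\end{equation}
which begin with $p_4(11)=p_3(15)=27$ and $p_4(35)=21^2$.

The problem of finding when two such partition functions take equal values was raised by Tengely and Ulas in \cite{TU}. They solved $p_4(n)=p_3(m)$, finding several infinite families, and proved that $p_5(n)=p_3(m)$ has exactly sixteen solutions in positive integers. The second result needed the integral points on $360$ curves, and the number of curves grows exponentially with $N$. As far as we know, finiteness has not been decided for any other pair $(M,N)$.

Equation \eqref{eq2} is the analog of a conjecture of Sun, strengthened by Merca, Ono and Tsai in \cite{MOT}, that the unrestricted partition numbers stay away from the perfect powers. The square values of $p_3$, $p_4$ and $p_5$ are described in \cite[Sect. 5]{TU}. Ono's result \cite[Theorem 1]{On} is that \eqref{eq2} has finitely many solutions for each $N\gqs 4$ and each fixed $k\gqs 3$ not dividing $N-1$. This leaves the squares, the exponents dividing $N-1$, and the question of uniformity in $k$.

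In this paper we decide finiteness for both equations when $N \gqs 4$, and find that the only exceptions are the cases seen in \eqref{fam}. Theorem \ref{main} shows that \eqref{eq1} has infinitely many solutions if and only if
\begin{equation*}
(M,N,d)=(3,4,0).
\end{equation*}
Theorem \ref{pow} shows that \eqref{eq2} has finitely many solutions $(n,y,k)$, all effectively bounded, apart from those with $(N,k,d)=(4,2,0)$. More generally, Theorem \ref{poly} gives the shape of every polynomial $g$ of degree at least $2$ for which $p_N(n)=g(y)$ can hold infinitely often when $N\gqs 5$.

Section \ref{waves} collects the formulas we need for Sylvester's waves. In Section \ref{modp} we prove that, modulo a prime $p$ a little below $N$, every normalized constituent has the form $x^pU(x)+V(x)$ with $U$ and $V$ of small degree. Polynomials of this form are studied in Section \ref{lac}. This lets us control, in Section \ref{zer}, the zeros and the decompositions of all the constituents at once. The Diophantine results follow in Sections \ref{tu} and \ref{pp}, by the route used for Bernoulli polynomials in \cite{BBKPT} and \cite{Ra}. The last section treats general sets of parts and lattice polytopes.

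\section{Sylvester's waves and the constituents}\label{waves}
Let $A=(a_1,\dots,a_N)$ be a list of positive integers with greatest common divisor $1$, where repeats are allowed. The {\em denumerant} $p_A(n)$ is the coefficient of $q^n$ in $\prod_j(1-q^{a_j})^{-1}$. Throughout we put
\begin{equation*}
D:=N-1, \qquad L:=\operatorname{lcm}(a_1,\dots,a_N), \qquad S_m:=a_1^m+\dots+a_N^m.
\end{equation*}
Sylvester's theorem \cite{Sy} states that
\begin{equation}\label{syl}
p_A(n)=\sum_{\rho^L=1}\res_{z=0}\frac{\rho^ne^{nz}}{(1-\rho^{-a_1}e^{-a_1z})\cdots(1-\rho^{-a_N}e^{-a_Nz})} \qquad (n\gqs 0).
\end{equation}
It follows on summing the residues of $q^{-n-1}\prod_j(1-q^{a_j})^{-1}$ and putting $q=\rho^{-1}e^{-z}$ near each root of unity. The terms with $\rho$ of order $k$ make up the {\em $k$th wave}. The formulas in this section go back to Sylvester and Glaisher \cite{Gl}, and we use them in the form given by O'Sullivan in \cite[Sect. 4]{OS}.

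Replacing $\rho^n$ by $\rho^r$ in \eqref{syl} gives the constituent $Q_r(n)$. This is a polynomial that equals $p_A(n)$ for $n\equiv r \bmod L$, and so it has rational coefficients. Only $\rho=1$ gives a pole of order $N$, and the leading term of $Q_r$ is therefore $n^D/(D!\,a_1\cdots a_N)$. We call the monic polynomial
\begin{equation*}
F(x):=D!\,a_1\cdots a_N\cdot Q_r(x-S_1/2)
\end{equation*}
a {\em normalized constituent}.

For the rest of this section take $A=(1,2,\dots,N)$, and let $[z^i]$ denote the coefficient of $z^i$. If $\rho$ has order $k$ and $m=\lfloor N/k\rfloor$, then its contribution to $Q_r(n)$ is
\begin{equation}\label{term}
\frac{\rho^r}{k^m\, m!}\,[z^{m-1}]\ e^{nz}\prod_{j\lqs N,\ k\mid j}\frac{jz}{1-e^{-jz}}\prod_{j\lqs N,\ k\nmid j}\frac{1}{1-\rho^{-j}e^{-jz}}.
\end{equation}
Thus the $k$th wave has degree at most $\lfloor N/k\rfloor-1$. The first wave contributes to $F$ the polynomial
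\begin{align}
\Phi(x)&:=D!\,[z^D]\exp\Bigl(xz-\sum_{m\gqs 2}\frac{B_mS_m}{m\cdot m!}z^m\Bigr) \label{phi}\\
&\phantom{:}=x^D-\binom D2\frac{S_2}{12}x^{D-2}+\binom D4\frac{5S_2^2+2S_4}{240}x^{D-4}
-\binom D6\frac{35S_2^3+42S_2S_4+16S_6}{4032}x^{D-6}+\cdots, \label{phi2}
\end{align}
where $B_m$ is a Bernoulli number. In the variable $x=n+S_1/2$, the second wave is
\begin{equation}\label{w2}
\res_{z=0}\frac{(-1)^re^{xz}}{\prod_{j \text{ even}}2\sinh(jz/2)\prod_{j\text{ odd}}2\cosh(jz/2)}
=\frac{(-1)^r x^{m-1}}{2^N\, m!\,(m-1)!}+\cdots \qquad (m=\lfloor N/2\rfloor).
\end{equation}
Each of \eqref{phi} and \eqref{w2} is an even or odd polynomial according to its degree. Note also that
\begin{equation}\label{top}
\deg(F-\Phi)\lqs \lfloor N/2\rfloor-1.
\end{equation}

We will need the following normalized constituents, in which $c$ is a constant depending on $r$:
\begin{alignat}{2}
N&=3: \qquad & &x^2+c, \quad c\in\{0,-1,-4,3\}, \label{n3}\\
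N&=4: & &x^3-3x+c, \quad c\in\{\pm2,\pm18,\pm34\}, \qquad\text{or}\qquad x^3-12x+c, \quad c\in\{0,\pm16\}, \label{n4}\\
N&=5: & &x^4-\tfrac{55}{2}x^2\pm45x+c, \label{n5}\\
N&=7: & &x^6-175x^4+\alpha x^2+22400\,\eta\, x+c, \quad \alpha\in\{9072,4347\}, \quad \eta\in\{0,\pm1\}. \label{n7}
\end{alignat}
The non-constant terms come from \eqref{phi2} and \eqref{w2}, except for the linear term of \eqref{n7}. That one comes from \eqref{term} with $k=3$, and $\eta$ is the sum of $\rho^r/(1-\rho^{-1})$ over the two primitive cube roots of unity. The constants in \eqref{n3} are fixed by the initial values $1,1,2,3,4,5$ of $p_3$, and those in \eqref{n4} by the initial values $1,1,2,3,5,6,9,11,15,18,23,27$ of $p_4$.

\section{The constituents modulo a prime}\label{modp}
Let $p$ be an odd prime and fix a valuation $v$ on $\overline{\Q}$ with $v(p)=1$. Its valuation ring is $\OO$, with maximal ideal $\mm$ and residue field $K=\overline{\F}_p$. Our first result holds for any list $A$. In its proof we rescale the exponential by an element of valuation $1/(p-1)$, a device familiar from Dwork's work.

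\begin{prop}\label{cong}
Suppose $p<N\lqs 2p-2$ and set $s:=N-p$. Let $u$ be the number of $a_j$ prime to $p$ and assume $u\gqs p$. Then every normalized constituent $F$ of $p_A$ has $p$-integral coefficients, and
\begin{equation}\label{shape}
F(x)\equiv x^pU(x)+V(x) \pmod p
\end{equation}
for some $U,V\in\F_p[x]$ with $U$ monic of degree $s-1$ and $V=-(u/s)x^s+\text{lower terms}$.
\end{prop}
\begin{proof}
The form \eqref{shape} is preserved when $x$ is translated by an element of $\F_p$, so we may work with the variable $n$. By \eqref{syl},
\begin{equation}\label{gam}
D!\,a_1\cdots a_N\, Q_r(n)=\sum_{i=0}^D\frac{D!}{(D-i)!}\gamma_i\, n^{D-i}
\qquad\text{for}\qquad
\sum_{i=0}^\infty\gamma_iz^i:=\sum_{\rho^L=1}\rho^r\prod_{j=1}^N\frac{a_jz}{1-\rho^{-a_j}e^{-a_jz}}.
\end{equation}
In particular $\gamma_0,\dots,\gamma_D$ are rational. Choose $\pi$ with $\pi^{p-1}=p!$ and put $z=\pi w$. Since $v((i+1)!)\lqs i/(p-1)$, the series
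\begin{equation*}
E_a(w):=\frac{1-e^{-a\pi w}}{a\pi w}=\sum_{i=0}^\infty\frac{(-a\pi w)^i}{(i+1)!}
\end{equation*}
is a unit of $\OO[[w]]$. It satisfies
\begin{equation}\label{ea}
E_a(w)\equiv 1+a^{p-1}w^{p-1} \pmod{(\mm,w^p)}.
\end{equation}
Consider one factor of the product in \eqref{gam}, writing $a=a_j$ and $\xi=\rho^{-a}$. If $\xi=1$ then it is $1/E_a(w)$. Otherwise it is
\begin{equation}\label{fac}
\frac{\lambda w}{1+\xi\lambda wE_a(w)} \qquad\text{with}\qquad \lambda:=\frac{a\pi}{1-\xi}.
\end{equation}
A root of unity $\xi\neq1$ has $v(1-\xi)\lqs 1/(p-1)$, with equality only when its order is $p$. So $\lambda\in\OO$ always, and $\lambda\in\mm$ if $\xi^p\neq1$. Every factor is therefore in $\OO[[w]]$, giving $v(\gamma_i)\gqs -i/(p-1)$. Nonzero rational numbers have integer valuations and $D<2p-2$, so
\begin{equation*}
v(\gamma_i)\gqs0 \quad (i<p-1), \qquad\qquad v(\gamma_i)\gqs-1 \quad (i\lqs D).
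\end{equation*}
Now $p$ divides $D!/(D-i)!$ for $i\gqs s$, and $s<p-1$. Hence the polynomial in \eqref{gam} is $p$-integral, and its coefficients with $s\lqs i<p-1$ vanish modulo $p$. These are the coefficients of $n^{s+1},\dots,n^{p-1}$.

It remains to find the coefficient of $n^s$. For this we compute $p!\,\gamma_{p-1}$, the coefficient of $w^{p-1}$, modulo $\mm$. If $\rho^p\neq1$ then $\rho^{pa_j}\neq1$ for some $j$, because the $a_j$ are coprime, and the product for $\rho$ vanishes modulo $\mm$. If $\rho$ has order $p$ then $u$ of the factors have the form \eqref{fac}, and the product is divisible by $w^p$. This leaves $\rho=1$, and \eqref{ea} shows that $p!\,\gamma_{p-1}\equiv-u$. The coefficient of $n^s$ is then
\begin{equation*}
\frac{D!}{p!\,s!}\cdot p!\,\gamma_{p-1}\equiv\frac{(s-1)!}{s!}(-u)=-\frac us \pmod p. \qedhere
\end{equation*}
\end{proof}

When $A=(1,2,\dots,N)$ we have $u=N-1$, and $U$ determines $V$ up to a constant.

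\begin{prop}\label{cong2}
Suppose $p<N\lqs2p-2$, set $s:=N-p$, and let $F$ be a normalized constituent of $p_N$. Then
\begin{equation}\label{p2}
F'\equiv\Phi' \pmod{p^2}.
\end{equation}
Also $V'=-xU'$ in \eqref{shape}. So if $f$ is the reduction of $F$ and $T:=xU+V$, we have
\begin{equation}\label{ft}
f=(x^p-x)U+T, \qquad f'=(x^p-x)U', \qquad T'=U, \qquad \deg T=s.
\end{equation}
\end{prop}
\begin{proof}
The waves with $k>N/2$ are constant. If $2\lqs k\lqs N/2$ then $k$ and $m$ in \eqref{term} are both less than $p$. So $k^mm!$ is a unit of $\OO$, as is $1-\rho^{-j}$ for $k\nmid j$. All the series in \eqref{term} have coefficients in $\OO[n]$ as far as $z^{p-2}$, and it follows that these waves are $p$-integral. Since $p^2$ divides $N!\,D!$, we obtain \eqref{p2}.

In particular $f'$ is the same for all constituents. Given $n\gqs0$, take $r=n$ and $x=n+S_1/2$. Then
\begin{equation*}
F(x+L)-F(x)=N!\,D!\,\bigl(p_N(n+L)-p_N(n)\bigr)\equiv0\pmod{p^2}.
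\end{equation*}
As $v(L)=1$, the left side is congruent to $LF'(x)$, and so $F'(x)\equiv0\bmod p$. Thus $f'=x^pU'+V'$ vanishes on $\F_p$. The same is then true of $xU'+V'$, which has degree less than $p$ and must be zero. This gives \eqref{ft}.
\end{proof}

\section{Lacunary polynomials}\label{lac}
By a {\em right factor} of a monic polynomial $f$ we mean a polynomial $h$ such that $f=\varphi\circ h$, where $\varphi$ and $h$ have degree at least $2$ and are defined over the field in question. We always arrange that $\varphi$ and $h$ are monic with $h(0)=0$.

Part (i) of the next result is proved by the differentiation argument of R\'edei \cite{Re}. Bounding the degree of a right factor by that of $\gcd(f-b,f')$ is also standard; see the survey \cite{KT}. Parts (ii) and (iii) deal with the right factors that survive this bound.

\begin{prop}\label{lacp}
Let $2\lqs s<p$ and $f=x^pU+V$, where $U\in K[x]$ is monic of degree $s-1$ and $V\in K[x]$ has degree $s$.
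\begin{enumerate}
\item For each $b\in K$ we have $\deg\gcd(f-b,f')\lqs2s-2$, and $f-b$ has at least $p-3s+3$ simple zeros.
\item If $p\gqs4s-5$ and $h$ is a right factor of $f$ of degree $t$, then $t$ divides both $s$ and $p-1$.
\item If in addition $V'=-xU'$, then $h-h(a)=(x-a)^t$ for some $a\in K$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\Omega:=UV'-U'V$. It has degree $2s-2$, with the same leading coefficient as $V$, and
\begin{equation}\label{wr}
Uf'-U'f=\Omega.
\end{equation}
So $\gcd(f-b,f')$ divides the nonzero polynomial $\Omega+bU'$. A zero of $f-b$ of multiplicity $e\gqs2$ is a zero of this gcd of multiplicity at least $e-1\gqs e/2$. Hence the multiple zeros account for at most $4s-4$ of the $p+s-1$ zeros, proving (i).

Now let $f=\varphi\circ h$ as in (ii). The degree of $f$ lies strictly between $p$ and $2p$, so $p$ divides neither $t$ nor $\deg\varphi$. If $\theta$ is a zero of $\varphi'$ then $h-\theta$ divides $f-\varphi(\theta)$ and $f'$. By (i) we get $t\lqs2s-2$, and therefore
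\begin{equation}\label{big}
\deg\varphi'(h)=p+s-1-t\gqs p-s+1\gqs3s-4.
\end{equation}
By Hensel's lemma, the solutions of $h(Y)=h(x)$ are Laurent series $y_i=\zeta^ix+O(1)$ in $K((1/x))$, where $0\lqs i<t$, $y_0=x$ and $\zeta$ is a primitive $t$th root of unity. They are the conjugates of $x$ over $K(h)$. Define the polynomials
\begin{equation*}
P_1(x,y):=\frac{U(x)h'(x)U'(y)-U(y)h'(y)U'(x)}{x-y}, \qquad
P_2(x,y):=\frac{\Omega(x)U'(y)-\Omega(y)U'(x)}{x-y}.
\end{equation*}
Writing \eqref{wr} at $x$ and at $y_i$, and eliminating $\varphi(h)$, produces
\begin{equation*}
\varphi'(h(x))\,P_1(x,y_i)=P_2(x,y_i) \qquad (1\lqs i<t).
\end{equation*}
The total degree of $P_2$ is at most $3s-5$, so \eqref{big} implies $P_1(x,y_i)=O(1/x)$. On the other hand $y_1,\dots,y_{t-1}$ are the roots of $(h(Y)-h(x))/(Y-x)$, which is monic in $Y$ with coefficients in $K[x]$. The elementary symmetric functions of $P_1(x,y_1),\dots,P_1(x,y_{t-1})$ are thus polynomials in $x$ that are $O(1/x)$, and they vanish. It follows that $P_1(x,y_i)=P_2(x,y_i)=0$ for $1\lqs i<t$. Noting that $U'\neq0$, we see that
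\begin{equation*}
R_1:=Uh'/U' \qquad\text{and}\qquad R_2:=\Omega/U'
\end{equation*}
are unchanged when $x$ is replaced by any $y_i$. They therefore lie in $K(h)$.

The definition of $\Omega$ may be written as $R_1V'/h'-V=R_2$. Evaluate this at $y_i$ and use $h'(y_i)\,dy_i/dx=h'(x)$ to obtain
\begin{equation*}
\frac{U(x)}{U'(x)}\,\frac{d}{dx}V(y_i)-V(y_i)=R_2(x) \qquad (0\lqs i<t).
\end{equation*}
The average $\widetilde V:=t^{-1}\sum_{i=0}^{t-1}V(y_i)$ satisfies the same equation, so $(\widetilde V-V)/U$ has derivative zero. By symmetry $\widetilde V\in K[h]$, and its degree in $x$ is at most $s$. Thus $(\widetilde V-V)/U$ is a rational function of $x^p$ with degree less than $p$. It must be a constant, which we write as $a^p$:
\begin{equation}\label{avg}
\widetilde V=V+a^pU\in K[h].
\end{equation}
This polynomial has degree $s$, so $t\mid s$. Since $t$ also divides $\deg f=p+s-1$, we have (ii).

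If $V'=-xU'$ then $xU+V=-R_2\in K(h)$. Subtracting \eqref{avg} from this and from $f$ shows that $(x-a^p)U$ and $(x-a)^pU$ are in $K(h)$. Their quotient $(x-a)^p/(x-a^p)$ is a rational function of $h$ whose only zero is $a$. Hence $a$ is the only zero of $h-h(a)$, proving (iii).
\end{proof}

We return to characteristic zero by means of a simple lemma.

\begin{lemma}\label{lift}
Let $F\in\Q[x]$ be monic and $p$-integral, with degree prime to $p$ and with reduction $f$. If $f-b$ has at least three simple zeros for all $b\in K$, then so does $F-b$ for all $b\in\C$. Every right factor of $F$ is $p$-integral and reduces to a right factor of $f$.
\end{lemma}
\begin{proof}
The zeros of $F'$ lie in $\OO$, so $F-b$ is squarefree unless $b\in\OO$. For $b\in\OO$, each simple zero of the reduction of $F-b$ comes from a simple zero of $F-b$. Next, if $F=\varphi\circ h$ and $\varphi(\theta)=0$, then $h-\theta$ is a monic divisor of $F$ and so belongs to $\OO[x]$. As $h(0)=0$, both $h$ and $\varphi$ are in $\OO[x]$.
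\end{proof}

\section{Zeros and right factors of the constituents}\label{zer}
In this section $F$ is a normalized constituent of $p_N$ with $N\gqs5$. To apply Proposition \ref{lacp} we look for a prime $p$ with
\begin{equation}\label{good}
s=N-p\gqs2, \qquad p\gqs\max(3s,\,4s-5).
\end{equation}
Nagura \cite{Na} proved that there is a prime between $X$ and $6X/5$ for all $X\gqs25$. Taking $X=4N/5$ gives \eqref{good} for $N\gqs32$. For smaller $N$ we may use the following primes.
\begin{center}
\begin{tabular}{c|ccccccc}
$N$ & $9$ & $13$--$14$ & $15$--$17$ & $19$--$22$ & $23$--$25$ & $26$--$30$ & $31$\\ \hline
$p$ & $7$ & $11$ & $13$ & $17$ & $19$ & $23$ & $29$
\end{tabular}
\end{center}
When \eqref{good} holds, Propositions \ref{cong} and \ref{cong2} apply, and $\deg V=s$ because $p<u<2p$. The values left over are
\begin{equation}\label{left}
N=5,\ 6,\ 7,\ 8,\ 10,\ 11,\ 12,\ 18.
\end{equation}

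\begin{theorem}\label{zeros}
For $N\gqs5$, the polynomial $F-b$ has at least three simple zeros for every $b\in\Q$. If $N\neq5,7$ then this is true for every $b\in\C$.
\end{theorem}
\begin{proof}
When \eqref{good} can be met, use Proposition \ref{lacp}(i) and Lemma \ref{lift}. We go through the cases in \eqref{left}.

\medskip
{\em The cases $N=5,7$.} For rational $b$, the square of the minimal polynomial of any multiple zero divides $F-b$. When $N=5$, the cubic $F'=4x^3-55x\pm45$ is irreducible by Eisenstein's criterion at $5$, and so $F-b$ is squarefree. When $N=7$ we have $F'=6x^5-700x^3+2\alpha x+22400\eta$, and $7$ divides each of $9072$, $4347$ and $22400$ exactly once. Hence $F'$ is irreducible if $\eta\neq0$, and $F'/x$ is irreducible if $\eta=0$. The sextic $F-b$ can then have no multiple zero except a double zero at $0$.

\medskip
{\em The cases $N=10,11,18$.} By Lemma \ref{lift} it is enough to examine the reduction $f$. It is given by \eqref{ft}, and $U$ may be read from \eqref{phi2} because of \eqref{top}. The coefficients of $x^{D-2}$ in the three cases are $-1155$, $-3795/2$ and $-23902$.

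For $N=10$ take $p=7$, so that $U=x^2$ and $f'=2x(x^7-x)$. On $\F_7$ we have $f-f(0)=x^3/3$, which takes three different values on the sets $\{0\}$, $\{1,2,4\}$ and $\{3,5,6\}$. The multiple zeros of $f-b$ account for at most $6$ of its $9$ zeros.

For $N=11$ take $p=7$, so that $U=x^3-4x$ and $T-T(0)=2x^4-2x^2$. The zeros of $f'=3(x^2+1)(x^7-x)$ are simple. At $0$, $\pm1$, $\pm2$, $\pm3$, $\pm\sqrt{-1}$ the values of $f-f(0)$ are $0,0,3,4,1$ respectively. The multiple zeros of $f-b$ account for at most $6$ of its $10$ zeros.

For $N=18$ take $p=13$, so that $U=x^4+5x^2+U(0)$ and $f'=4x(x^2-4)(x^{13}-x)$. All zeros of $f'$ lie in $\F_{13}$, where $f$ agrees with the quintic $T$. So $f-b$ has at most five multiple zeros. They are double, except that $0$ and $\pm2$ may be triple, and they account for at most $13$ of its $17$ zeros.

\medskip
{\em The case $N=8$.} The first two waves are odd and the others have degree at most $1$, so $G:=F-F(0)$ is odd. Take $p=5$. With $S_2=204$, $S_4=8772$ and $S_6=446964$, formulas \eqref{phi2} and \eqref{p2} give
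\begin{equation*}
U=x^2-2, \qquad T-T(0)=2x^3-2x, \qquad G'(0)\equiv-3952585/6\not\equiv0\pmod{25}.
\end{equation*}
Thus $G'$ is an even polynomial that is nonzero at $0$ and reduces to $2x^2(x^4-1)$. It has six distinct zeros $\pm x_0,\pm x_1,\pm x_2$, with $x_i\equiv i\bmod\mm$. We have $G(\pm x_0)\equiv G(\pm x_1)\equiv0$ and $G(\pm x_2)\equiv\pm2$. Suppose that $G$ takes the same value at three of these points. They must be among $\pm x_0,\pm x_1$ and include an opposite pair, so the value is $0$. Then all four of $\pm x_0,\pm x_1$ are double zeros of $G$, which is impossible in degree $7$. Hence $F-b$ has at most two multiple zeros, and they are double.

\medskip
{\em The cases $N=6,12$.} Take $p=N-1$. By \eqref{ft}, $F\equiv x^p+F(0)\bmod p$. So $H:=F'/p$ is monic and $p$-integral, and $H\equiv\Phi'/p\bmod p$ by \eqref{p2}. The multiple zeros of $F-b$ are zeros of $H$ and lie in $\OO$. They all have the same reduction, since $x\mapsto x^p$ is injective on $K$. Therefore $\deg\gcd(F-b,F')$ is at most the largest multiplicity $\mu$ of a zero of $H$ modulo $p$, and $F-b$ has at least $p-2\mu$ simple zeros.

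For $N=6$ we have $\mu=1$, because
\begin{equation*}
H\equiv x^4-\tfrac{91}{2}x^2+\tfrac{9191}{48}\equiv(x^2-1)(x^2-2)\pmod5.
\end{equation*}
For $N=12$ we have $S_m\equiv1\bmod11$ when $m=2,4,6,8$. Differentiating \eqref{phi} twice then shows
\begin{equation*}
H'\equiv10\cdot9!\,[z^9]\,\frac{(z/2)\,e^{xz}}{\sinh(z/2)}=10\,B_9(x+1/2)\pmod{11},
\end{equation*}
with $B_9(x)$ the Bernoulli polynomial. The odd polynomial $B_9(x+1/2)$ vanishes at $0$ and $\pm1/2$. Its derivative there is $9B_8(1/2)=381/1280$ and $9B_8=-3/10$, so these zeros remain simple modulo $11$. The other six zeros modulo $11$ fall into opposite pairs and have multiplicity at most $3$. Hence $\mu\lqs4$, which completes the proof.
\end{proof}

\begin{theorem}\label{dec}
For $N\gqs5$, the only possible right factor of $F$ over $\Q$ is $x^2$. It can occur only if $N\equiv3\bmod4$.
\end{theorem}
\begin{proof}
By \eqref{top}, the coefficients of $x^{D-1}$ and $x^{D-2}$ in $F$ are those in \eqref{phi2}. Let $h$ be a right factor of degree $t$ and suppose first that $t\gqs3$.

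If $p$ satisfies \eqref{good}, then Lemma \ref{lift} and Propositions \ref{cong2} and \ref{lacp} show that $t\mid s$ and that $f$ is a polynomial in $(x-a)^t$. So $s\gqs3$, and $f-(x-a)^D$ has degree at most $D-3$. The coefficient of $x^{D-1}$ gives $a=0$. The coefficient of $x^{D-2}$ then shows that $p$ divides $D(D-1)S_2$, and so
\begin{equation*}
(s-1)(s-2)s(s+1)(2s+1)\equiv0\pmod p.
\end{equation*}
This is impossible since $p\gqs3s$.

Among the values \eqref{left}, the degree $D$ is prime for $N=6,8,12,18$ and equals $4$ for $N=5$. For $N=7,11$ the outer polynomial would be quadratic. Then $F-b$ would be a square for some rational $b$, contrary to Theorem \ref{zeros}. For $N=10$ we would have $h=x^3+\beta x$, and the coefficients of $x^7$ and $x^5$ in $F$ would be $3\beta$ and $3\beta^2$. By \eqref{phi2} and \eqref{top} they are $-1155$ and $21\cdot791791/40$. The first makes $\beta$ an integer and the second is not an integer, a contradiction.

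Therefore $t=2$, and $h=x^2$ because $F$ has no term in $x^{D-1}$. So $F$ is even and $N$ is odd. If $N\equiv1\bmod4$ then the second wave \eqref{w2} has odd degree $(N-3)/2$. Its leading term cannot be cancelled by the first wave, which is even, or by the later waves, which have smaller degree. Hence $N\equiv3\bmod4$.
\end{proof}

\section{A problem of Tengely and Ulas}\label{tu}
We recall the criterion of Bilu and Tichy. The Dickson polynomials are defined by $\mathcal D_m(z+a/z,a)=z^m+(a/z)^m$. Let $a$ and $b$ be nonzero rationals and let $P\in\Q[x]$ be nonzero. The {\em standard pairs} are the following, taken in either order:
\begin{alignat*}{2}
&\bigl(x^m,\ ax^rP(x)^m\bigr) \qquad & &(0\lqs r<m,\ \gcd(r,m)=1,\ r+\deg P>0),\\
&\bigl(x^2,\ (ax^2+b)P(x)^2\bigr),\\
&\bigl(\mathcal D_m(x,a^n),\ \mathcal D_n(x,a^m)\bigr) & &(\gcd(m,n)=1),\\
&\bigl(a^{-m/2}\mathcal D_m(x,a),\ -b^{-n/2}\mathcal D_n(x,b)\bigr) \qquad & &(\gcd(m,n)=2),\\
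&\bigl((ax^2-1)^3,\ 3x^4-4x^3\bigr).
\end{alignat*}

\begin{theorem}[Bilu and Tichy \cite{BT}]\label{bt}
Let $F,g\in\Q[x]$ be non-constant and suppose that $F(x)=g(y)$ has infinitely many rational solutions with bounded denominators. Then $F=\varphi\circ f_1\circ\lambda$ and $g=\varphi\circ g_1\circ\mu$, where $\varphi\in\Q[x]$, the polynomials $\lambda,\mu\in\Q[x]$ are linear, and $(f_1,g_1)$ is a standard pair.
\end{theorem}

\begin{lemma}\label{nonlin}
In Theorem \ref{bt}, assume that $\deg g\gqs2$. Assume also that $F-b$ has at least three simple zeros for all $b\in\Q$, and for all $b\in\C$ if $\deg F$ is odd. Then $\deg\varphi\gqs2$.
\end{lemma}
\begin{proof}
If $\varphi$ is linear then $f_1$ satisfies the assumption made on $F$, and both members of the pair have degree at least $2$. In such a pair of the first, second or fifth kind, neither member has more than two simple zeros. So $f_1$ is a rational multiple of some $\mathcal D_m(x,a)$ with $a\in\Q^\times$. With $x=z+a/z$ we have
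\begin{equation*}
\mathcal D_m(x,a)-2a^{m/2}=z^{-m}\bigl(z^m-a^{m/2}\bigr)^2,
\end{equation*}
and the left side can have simple zeros only where $dx/dz=0$, that is, at $x=\pm2\sqrt a$. Since $a^{m/2}$ is rational when $m$ is even, this contradicts the assumption.
\end{proof}

\begin{theorem}\label{poly}
Let $N\gqs5$ and let $g\in\Q[y]$ have degree at least $2$. Suppose that $p_N(n)=g(y)$ has infinitely many solutions in integers $n\gqs0$ and $y$. Then there are a constituent $Q$ of $p_N$ and a polynomial $\psi\in\Q[y]$ such that either
\begin{enumerate}
\item $g=Q\circ\psi$, or
\item $N\equiv3\bmod4$, $Q(n)=R\bigl((n+N(N+1)/4)^2\bigr)$ for some $R\in\Q[x]$, and $g=R\circ\psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Infinitely many solutions have $n$ in one class modulo $L$. For the corresponding normalized constituent, $F(x)=N!\,D!\,g(y)$ has infinitely many solutions with $2x,y\in\Z$. By Theorem \ref{zeros} and Lemma \ref{nonlin} we may write $F=\varphi\circ h$ and $N!\,D!\,g=\varphi\circ\psi$ with $\deg\varphi\gqs2$. After a linear change of variable in $\varphi$, Theorem \ref{dec} shows that $h=x$, or else $h=x^2$ and $N\equiv3\bmod4$. These give (i), on shifting $\psi$ by $S_1/2$, and (ii).
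\end{proof}

Both cases occur. For (i), take $g(y)=Q_r(Ly+r)$. For (ii), let $N\equiv3\bmod4$ and $r=-S_1/2$. The substitution $(\rho,z)\mapsto(\rho^{-1},-z)$ in \eqref{syl} shows that $F$ is even, and Pell's equation then gives infinitely many solutions for $g(y)=R\bigl(L^2(2y^2+1)\bigr)$.

\begin{theorem}\label{main}
Let $3\lqs M<N$ and $d\in\Z$. The equation
\begin{equation*}
p_N(n)=p_M(m)+d
\end{equation*}
has infinitely many solutions in integers $m,n\gqs0$ if and only if $(M,N,d)=(3,4,0)$.
\end{theorem}
\begin{proof}
Suppose that $N\gqs5$ and there are infinitely many solutions. Then Theorem \ref{poly} applies to a polynomial $g$ such that $g-d$ is a constituent of $p_M$. Since $\deg g=M-1<N-1$, we must be in case (ii) with $\psi$ linear. So $N=2M-1\equiv3\bmod4$, and $M\gqs4$. If $\beta\in\Q$ is the leading coefficient of $\psi$, comparing leading coefficients gives
\begin{equation*}
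\frac{N!\,(N-1)!}{M!\,(M-1)!}=\beta^{M-1}.
\end{equation*}
By Bertrand's postulate there is a prime $p$ with $M<p\lqs N$. Its exponent on the left is $1$ or $2$, which is not a multiple of $M-1$. This contradiction deals with all $N\gqs5$.

Now let $(M,N)=(3,4)$. For $d=0$ we have the family \eqref{fam}. In general, \eqref{n3} reduces the problem to the equations
\begin{equation}\label{ell}
(m+3)^2=12\bigl(Q(n)-d-c/12\bigr) \qquad (|c|\lqs4),
\end{equation}
with $Q$ a constituent of $p_4$. The critical values of the two cubics in \eqref{n4} differ from their constant terms by $2$ and $16$ respectively, so they have absolute value at most $36$. Dividing by $4!\,3!=144$ shows that
\begin{equation}\label{crit}
\text{all critical values of the constituents of $p_4$ lie in $[-1/4,1/4]$.}
\end{equation}
If $d\neq0$ then $|d+c/12|\gqs2/3$. The right side of \eqref{ell} is thus a squarefree cubic, and there are finitely many integer solutions by Siegel's theorem.
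\end{proof}

Theorem \ref{bt} is ineffective, so this proof gives no bound for the solutions in general.

\section{Perfect powers}\label{pp}
For equation \eqref{eq2} we can use two effective results, due to Schinzel and Tijdeman \cite{ST} and to Brindza \cite{Br} respectively.

\begin{theorem}[Schinzel and Tijdeman, Brindza]\label{stb}
Let $P\in\Q[x]$ have $\ell\gqs2$ distinct zeros, with multiplicities $e_1,\dots,e_\ell$. Consider the solutions of $P(n)=y^k$ in integers with $y,k\gqs2$.
\begin{enumerate}
\item The exponent $k$ is effectively bounded in terms of $P$.
\item For fixed $k$, both $n$ and $y$ are effectively bounded, unless the numbers $k/\gcd(k,e_i)$ are a permutation of $(t,1,\dots,1)$ for some $t\gqs1$ or of $(2,2,1,\dots,1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{pow}
Let $N\gqs4$ and $d\in\Z$. If $(N,d)\neq(4,0)$ then
\begin{equation*}
p_N(n)=y^k+d
\end{equation*}
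has finitely many solutions in integers $n\gqs0$, $y\gqs2$, $k\gqs2$, and they are effectively bounded in terms of $N$ and $d$. If $(N,d)=(4,0)$ then the same holds for the solutions with $k\gqs3$, while there are infinitely many with $k=2$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{stb} to $P=Q-d$ for each constituent $Q$. If $(N,d)\neq(4,0)$ then $P$ has three simple zeros, by Theorem \ref{zeros} or \eqref{crit}. Three of the numbers $k/\gcd(k,e_i)$ then equal $k$, and neither exception arises.

Let $(N,d)=(4,0)$. By \eqref{n4}, $Q$ has no triple zero, so the only new possibility is $(e_1,e_2)=(1,2)$. For $k\gqs3$ the pair $(k,k/\gcd(k,2))$ is not exceptional. For $k=2$ we have the family \eqref{fam}.
\end{proof}

\section{General sets of parts}\label{gen}
Proposition \ref{cong} places no restriction on the sizes of the parts. By using many primes at once we can also do without Proposition \ref{cong2}.

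\begin{theorem}\label{gena}
There is an absolute constant $N_0$ with the following property. Let $A=(a_1,\dots,a_N)$ be a list of $N\gqs N_0$ positive integers with greatest common divisor $1$. Assume either that each prime $p>N/2$ divides fewer than $N/10$ of the $a_j$, or that $a_1\cdots a_N\lqs e^{N^2/250}$.
\begin{enumerate}
\item For each $d\in\Z$, the equation $p_A(n)=y^k+d$ has finitely many solutions in integers $n\gqs0$, $y\gqs2$, $k\gqs2$.
\item If $g\in\Q[y]$ has degree at least $2$ and $N-1$ does not divide $2\deg g$, then $p_A(n)=g(y)$ has finitely many solutions in integers $n\gqs0$ and $y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $I$ be the interval $[4N/5,9N/10]$, and call a prime in $I$ {\em good} if it divides fewer than $N/10$ of the $a_j$. Under either assumption, the sum of $\log p$ over the other primes in $I$ is at most $N/25$. By the prime number theorem,
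\begin{equation*}
\sum_{p\text{ good}}\log p\gqs\bigl(3/50+o(1)\bigr)N.
\end{equation*}
On the other hand, uniformly for $t\gqs3$,
\begin{equation*}
\sum_{p\in I,\ p\equiv1\bmod t}\log p\lqs\bigl(1/20+o(1)\bigr)N.
\end{equation*}
This follows from the Siegel--Walfisz theorem when $t\lqs\log^2N$, and by counting all integers in the progression otherwise. So for large $N$ there are good primes, and no $t\gqs3$ divides $p-1$ for all of them.

A good prime has $s\gqs2$, $p\gqs4s$ and $p<u<2p$ in the notation of Proposition \ref{cong}. Hence Proposition \ref{lacp}(i), (ii) and Lemma \ref{lift} apply to every normalized constituent $F$. They show that $F-b$ has at least three simple zeros for all $b\in\C$, and that the degree of any right factor divides $p-1$. As this holds for all good primes, every right factor is quadratic.

Part (i) now follows from Theorem \ref{stb}. If the equation in (ii) had infinitely many solutions, then Lemma \ref{nonlin} would give a polynomial $\varphi$ of degree $D$ or $D/2$ with $\deg\varphi$ dividing $\deg g$. This has been excluded.
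\end{proof}

For instance, the theorem covers all lists of at least $N_0$ pairwise coprime integers. Part (ii) implies that $p_A(n)=p_B(m)+d$ has finitely many solutions for every list $B$ of $M$ positive integers with greatest common divisor $1$, provided that $3\lqs M<N$ and $N\neq2M-1$.

Finally, the form \eqref{shape} also arises for integer-valued polynomials.

\begin{prop}\label{ehr}
Let $P\in\Q[x]$ have degree $D=N-1$ and satisfy $P(\Z)\subseteq\Z$. Write its leading coefficient as $\nu/D!$. If $N\gqs N_0$ and $|\nu|\lqs e^{N/25}$, then both conclusions of Theorem \ref{gena} hold with $P$ in place of $p_A$.
\end{prop}
\begin{proof}
Since $P$ is an integer combination of the polynomials $\binom xi$, we have $D!\,P\in\Z[x]$ and $\nu\in\Z$. Now call $p\in I$ good if $p\nmid\nu$. The sum of $\log p$ over the other primes in $I$ is again at most $N/25$. For good $p$, the monic polynomial $F=D!\,P/\nu$ is $p$-integral and its reduction vanishes on $\F_p$. So this reduction is $(x^p-x)U$ with $U$ monic of degree $s-1$, where $s=N-p$. The previous proof applies with $V=-xU$.
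\end{proof}

In particular, the number of lattice points in the $n$th dilate of a lattice polytope of large dimension $D$ and normalized volume at most $e^{D/25}$ is a perfect power for only finitely many $n$. Some bound on the volume is needed, since the unit cube has normalized volume $D!$ and gives $(n+1)^D$. We do not know whether denumerants admit similar examples in arbitrarily large degree. Does Theorem \ref{gena}(i) hold with no assumption on $A$ beyond $\gcd(a_1,\dots,a_N)=1$?

\end{document}
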